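\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}

\begin{document}

\title[Straight simplices and Higson compactifications]{Straight simplices and the Higson compactifications of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dranishnikov and Gentimis proved that the \v Cech cohomology of the Higson compactification of $\H^n$ vanishes in degrees $>1$ for the $C_0$ coarse structure, and in positive even degrees for the bounded coarse structure. We obtain both theorems from one elementary argument, based on the volume bound for geodesic simplices.

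The argument also gives vanishing in odd degrees $>1$ for the bounded structure, which answers their question.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

The Higson compactification $\overline X$ of a complete Riemannian manifold $X$ comes from index theory, where its cohomology is tied to conjectures of Novikov type. The Higson Conjecture \cite{Ro1} predicted that $\overline X$ is acyclic when $X$ is the universal cover of a closed aspherical manifold. Keesling \cite{K} found nonzero classes in degree one. Dranishnikov and Ferry \cite{DF} found them in higher degrees for Euclidean spaces, but they showed that $\check H^n(\overline{\H^n})=0$ for $n=2,4,8$. With finite coefficients the conjecture holds in finite asymptotic dimension, by a theorem of Dranishnikov, Ferry and Weinberger \cite{DFW}.

Dranishnikov and Gentimis proved two vanishing theorems for hyperbolic spaces of arbitrary dimension. The first \cite[Theorem 5.1]{DG} says that $\check H^k(h_0\H^n)=0$ for $k>1$, where $h_0\H^n$ is the Higson compactification for the $C_0$ coarse structure. Their proof develops a Lipschitz obstruction theory. It relies on the existence of uniform lattices and on Mineyev's theorem \cite{Mi} about the $\ell_\infty$-cohomology of hyperbolic groups. The second \cite[Theorem 6.8]{DG} says that the reduced cohomology of $\overline{\H^n}$ vanishes in even degrees. Here they lift slowly oscillating maps through compact bundles, and then apply $K$-theory, the Chern character and \cite{DFW}. The bundle method meets an obstruction in odd degrees \cite[Proposition 1.1]{DG}, and that case was left as \cite[Question 6.9]{DG}.

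We show (Theorem~\ref{main}) that both compactifications have trivial cohomology in every degree $k>1$. A given class is first represented by an integral cocycle on a finite dimensional nerve $N$ with vertices in $\H^n$. Integration of a differential form over geodesic cones produces a real primitive of this cocycle. The primitive is bounded because geodesic $k$-simplices have bounded volume, and rounding makes it integral. It then takes finitely many values, so it descends to a finite quotient of $N$. The map from $\H^n$ to this quotient extends over the corona and kills the class.

None of the results quoted above is used. We need only basic algebraic topology \cite{H}, de Rham's theorem and elementary hyperbolic geometry. We know of no other proofs of the two theorems of \cite{DG}, and of no earlier answer to the question.

The ingredients have the following sources. Straight simplices, their volume bound, and their use in turning forms into bounded cochains go back to Thurston \cite[Chapter 6]{Th} and Gromov \cite{G}; see also \cite{BG}. Bounded cochains were applied to $h_0\H^n$ in \cite{DG}, and Ferry \cite{F} used forms to detect classes of $\overline{\R^n}$. Our rounding is an explicit version of Gersten's comparison of real and integral $\ell_\infty$-cohomology (see \cite[Proposition 2.1]{DG}); a similar step occurs in \cite{CDMW}. Finite dimensional nerves are combined with finiteness arguments in \cite{CS} for the Stone--\v Cech compactification and in \cite{DFW} for the Higson compactification. The finite quotient is related to the representability of bounded cohomology in \cite{KO}. Contraction by radial projections is used in \cite{DF}, \cite{DG} and \cite{Ro3}.

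\section{Higson maps}

Throughout, $X=\H^n$ with $n\ge1$. We fix $x_0\in X$, put $\|x\|=d(x,x_0)$, and write $B_r(x)$ for the closed ball. Cohomology has integer coefficients. On polyhedra and on open subsets of $\R^m$ we identify \v Cech and singular cohomology.

A set $E\subset X\times X$ is {\em controlled} for the bounded coarse structure if $d$ is bounded on $E$. It is controlled for the $C_0$ structure if $d$ tends to zero at infinity on $E$; see \cite{Ro2}. We fix one of the two structures and denote its Higson compactification by $hX$.

\begin{defin}
A continuous map $g$ from $X$ to a metric space is a {\em Higson map} if $d(g(x),g(y))$ tends to zero at infinity on every controlled set.
\end{defin}

By the definition of $hX$, a map from $X$ to a compact subset of $\R^m$ extends over $hX$ exactly when it is Higson. A Higson map followed by a uniformly continuous map is again Higson.

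Every Higson map is uniformly continuous. Indeed, if $d(x_i,y_i)\to0$ and $d(g(x_i),g(y_i))\ge\epsilon>0$, then the pairs $(x_i,y_i)$ form a controlled set and, by continuity, tend to infinity. So for the $C_0$ structure the Higson maps are precisely the uniformly continuous ones. For the bounded structure they are the continuous maps that are {\em slowly oscillating}: $\diam g(B_r(x))\to0$ as $x\to\infty$, for each $r$.

\begin{prop}\label{smooth}
Every class in $\check H^k(hX)$ has the form $\bar f^*\alpha$, where $M\subset\R^m$ is open, $\alpha\in H^k(M)$, and $\bar f:hX\to M$ restricts to a smooth map $f$ on $X$ with $|df|$ bounded. For the bounded structure we can also require that $|df|\to0$ at infinity.
\end{prop}

\begin{proof}
The class is pulled back from the nerve of a finite open cover by some map $\bar g$. Embed this nerve in $\R^m$ and let $M$ be an open neighborhood that retracts to it. Let $\kappa(x,y)\ge0$ be a smooth kernel that depends only on $d(x,y)$, vanishes for $d(x,y)\ge r$, and has $\int\kappa(x,y)\,dy=1$. Put $g=\bar g|_X$ and $f(x)=\int\kappa(x,y)g(y)\,dy$. Since $df(x)=\int d_x\kappa(x,y)(g(y)-g(x))\,dy$, we have
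\[
|f(x)-g(x)|\le\diam g(B_r(x)),\qquad |df(x)|\le C_r\diam g(B_r(x)).
\]
Thus $df$ is as required, and $f$ extends to a map $\bar f$ on $hX$. Since $g$ is uniformly continuous, for small $r$ the linear homotopy from $\bar g$ to $\bar f$ stays in $M$.
\end{proof}

\section{Bounded cochains}

A simplicial complex $N$ with vertex set $V$ is realized in $\ell_1(V)$, with the induced metric. We order $V$, so that each simplex has a standard parametrization. Let $C_*(N)$ be the simplicial chain complex, and let $S_*(M)$ be the complex of smooth singular chains of a manifold $M$. A map $N\to M$ that is smooth on simplices induces a chain map $C_*(N)\to S_*(M)$, denoted by the same letter.

We treat cochains as homomorphisms on chains, so the coboundary of $c$ is $c\partial$. Differential forms are cochains by integration. A cochain on $N$ is {\em bounded} if its values on simplices are bounded.

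In this section we fix the following data:
\begin{itemize}
\item an open set $M\subset\R^m$ and an integral singular $k$-cocycle $a$ on $M$, where $k\ge2$;
\item a closed $k$-form $\omega$ on $M$ representing the real class of $a$;
\item a finite dimensional complex $N$ and a map $p:N\to M$ that is affine on simplices, with $p(V)$ finite.
\end{itemize}

\begin{prop}\label{round}
Let $D:C_j(N)\to S_{j+1}(M)$, $j\ge0$, be homomorphisms with $\partial D+D\partial=p$ in positive degrees. If the $(k-1)$-cochain $\omega D$ is bounded, then $ap=b\partial$ for a bounded integral cochain $b$.
\end{prop}

\begin{proof}
On smooth chains $a=\omega+\eta\partial$ for a real $(k-1)$-cochain $\eta$. Let $c=\eta D$, a $(k-2)$-cochain on $N$, and let $\lfloor c\rfloor$ be obtained by rounding down its value on each simplex. The cochain $b=aD+\lfloor c\rfloor\partial$ is integral, and $b\partial=a(p-\partial D)=ap$. Since $k-1>0$,
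\[
b=\omega D+\eta(p-D\partial)+\lfloor c\rfloor\partial
=\omega D+\eta p-(c-\lfloor c\rfloor)\partial .
\]
The first term on the right is bounded by assumption. The second takes finitely many values because $p(V)$ is finite. The third is bounded by $k$.
\end{proof}

\begin{prop}\label{quotient}
Suppose that $ap=b\partial$ for a bounded integral cochain $b$. Then $p$ factors as $N\stackrel{q}{\to}Q\stackrel{p'}{\to}M$, where $Q$ is a compact polyhedron, $q$ is uniformly continuous, and $(p')^*[a]=0$.
\end{prop}

\begin{proof}
Define the {\em type} of a simplex $[v_0,\dots,v_j]$ to be the sequence $p(v_0),\dots,p(v_j)$ together with the values of $b$ on its $(k-1)$-faces, indexed by the $k$-element subsets of $\{0,\dots,j\}$. There are finitely many types, and the type of a simplex determines the type of its $i$th face. Identifying simplices of equal type therefore gives a map $q:N\to Q$ onto a finite $\Delta$-complex. Such a complex is a compact polyhedron \cite[Section 2.1]{H}. Both $p$ and $b$ descend to $Q$, say to $p'$ and $b'$, and $ap'=b'\partial$. Hence $(p')^*[a]=0$.

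On each closed simplex $q$ is one of finitely many characteristic maps, so these restrictions have a common modulus of continuity. Now let $z,z'\in N$ with $\|z-z'\|_1=\delta<1$. Their coordinatewise minimum $w$ has norm $1-\delta/2$. The point $w/\|w\|_1$ shares a simplex with each of $z$ and $z'$, and is within $\delta$ of both. So $q$ is uniformly continuous.
\end{proof}

\section{Straight simplices and nerves}

We use the hyperboloid model of $X$, in which $\langle x,y\rangle=-\cosh d(x,y)$. The {\em straight simplex} with vertices $v_0,\dots,v_j\in X$ is the smooth singular simplex
\[
(t_0,\dots,t_j)\mapsto \frac{y}{|y|},\qquad y=\sum t_iv_i,\quad |y|^2=-\langle y,y\rangle .
\]
Its image is the convex hull of the vertices, and its faces are straight. If the vertices are linearly independent, it is an embedding. Otherwise its differential has rank $<j$ everywhere. The following estimates are classical.

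\begin{prop}\label{straight}
(1) A straight simplex with vertices in a ball of radius $r$ is $2e^{2r}$-Lipschitz for the $\ell_1$ metric.

(2) A straight simplex of dimension $j\ge2$ has $j$-volume at most $\pi$.
\end{prop}

\begin{proof}
(1) We have $1\le-\langle v_i,v_l\rangle\le e^{2r}$, so $|y|\ge1$. If $\sum|\dot t_i|=1$, the squared speed of $y/|y|$ is
\[
|y|^{-2}\langle\dot y,\dot y\rangle+|y|^{-4}\langle y,\dot y\rangle^2\le e^{2r}+e^{4r}.
\]

(2) A geodesic triangle has area at most $\pi$. For a nondegenerate simplex with $j>2$, take polar coordinates about $v_0$ in the copy of $\H^j$ that it spans. The opposite face $F$ is a graph $r=r(\theta)$ over a region $\Theta\subset S^{j-1}$. Since $\sinh^{j-1}\le(\sinh^{j-1})'$, the volume is
\[
\int_\Theta\int_0^{r(\theta)}\sinh^{j-1}t\,dt\,d\theta\le\int_\Theta\sinh^{j-1}r(\theta)\,d\theta\le\vol F,
\]
and we conclude by induction.
\end{proof}

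\begin{prop}\label{nerve}
Let $\rho$ be a real function on $X$ with $\inf\rho>0$. For the bounded structure assume also that $\rho(x)\to\infty$ as $x\to\infty$. Then there are a finite dimensional complex $N$ with vertices in $X$ and a Higson map $\phi:X\to N$ such that $\supp\phi(x)\subset B_{\rho(x)}(x)$ for all $x$, and every simplex of $N$ has its vertices in some $\supp\phi(x)$.
\end{prop}

\begin{proof}
It is enough to construct $\phi$ as a map to probability vectors whose supports have bounded cardinality. The supports and their subsets then define $N$.

Let $\delta=\frac18\inf\rho$ and let $V\subset X$ be a maximal $\delta$-separated set. Define $\psi(x)\in\ell_1(V)$ by normalizing the vector
\[
\bigl(\max\{0,\,2\delta-d(x,v)\}\bigr)_{v\in V}.
\]
This vector has norm at least $\delta$. By comparing volumes of balls, it has a bounded number of nonzero entries. So $\psi$ is $L$-Lipschitz for some $L$, and $\supp\psi(x)\subset B_{2\delta}(x)$. For the $C_0$ structure we take $\phi=\psi$.

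For the bounded structure put
\[
t_{-2}=t_{-1}=t_0=0,\qquad t_{j+1}=t_j+\tfrac14\inf_{\|y\|\ge t_j}\rho(y)\quad(j\ge0).
\]
The gaps $t_{j+1}-t_j$ are nondecreasing and tend to infinity. Let $\xi_j$ be the radial projection of $\{\|x\|\ge t_j\}$ to $\{\|x\|=t_j\}$. It is constant for $j\le0$, and otherwise $|d\xi_j(x)|\le\sinh t_j/\sinh\|x\|\le e^{t_j-\|x\|}$. For $\|x\|=(1-\lambda)t_j+\lambda t_{j+1}$, with $j\ge0$ and $0\le\lambda\le1$, set
\[
\phi(x)=(1-\lambda)\,\psi(\xi_{j-2}(x))+\lambda\,\psi(\xi_{j-1}(x)).
\]
The formulas agree where two annuli meet. On the $j$th annulus $\phi$ multiplies lengths of paths by at most
\[
\frac{2}{t_{j+1}-t_j}+Le^{-(t_j-t_{j-1})}.
\]
This tends to zero, so $\phi$ is slowly oscillating. Finally, $\supp\phi(x)$ has bounded cardinality and lies within $3(t_{j+1}-t_j)+2\delta\le\rho(x)$ of $x$.
\end{proof}

\section{Cohomology of the Higson compactifications of $\H^n$}

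\begin{thm}\label{main}
For all $n\ge1$ and $k>1$,
\[
\check H^k(h_0\H^n)=0\qquad\text{and}\qquad\check H^k(\overline{\H^n})=0 .
\]
\end{thm}

\begin{proof}
Write a given class of $\check H^k(hX)$ as $\bar f^*[a]$, where $\bar f:hX\to M$ is as in Proposition~\ref{smooth} and $a$ is an integral singular cocycle. By de Rham's theorem, the real class of $a$ is represented by a closed form $\omega$. Choose $\epsilon>0$ so that the closed $2\epsilon$-neighborhood $M_0$ of $\bar f(hX)$ lies in $M$. The set $M_0$ is compact. Hence $\omega$ is bounded on $M_0$, and $f^*\omega$ is bounded on $X$.

Let $\rho(x)$ be the largest $r\in[0,1+\|x\|]$ such that
\begin{equation}\label{rho}
re^{2r}\max_{B_r(x)}|df|\le\epsilon .
\end{equation}
Then $\inf\rho>0$ since $|df|$ is bounded, and $\rho\to\infty$ if $|df|\to0$. Take $\phi:X\to N$ from Proposition~\ref{nerve}. Let $s:N\to X$ map each simplex by the straight simplex on the same vertices. For every vertex $v$ choose a point $p(v)$ within $\epsilon$ of $f(v)$ in a fixed finite $\epsilon$-dense subset of $f(X)$, and extend $p$ affinely over the simplices.

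Let $\sigma$ be a simplex with vertices in $\supp\phi(x)$. Balls are convex, so $s(\sigma)\subset B_{\rho(x)}(x)$. By \eqref{rho}, the set $fs(\sigma)$ lies within $\epsilon$ of $f(x)$, and therefore $p(\sigma)$ lies within $2\epsilon$ of $f(x)$. In particular,
\begin{equation}\label{close}
|p\phi(x)-f(x)|\le2\epsilon ,
\end{equation}
and the linear homotopy from $fs$ to $p$ takes values in $M_0$. By \eqref{rho} and Proposition~\ref{straight}(1), the map $fs|_\sigma$ has Lipschitz constant at most $2\epsilon/\inf\rho$. So the homotopy is Lipschitz on $[0,1]\times\sigma$ with a constant independent of $\sigma$. Its prism operator $T:C_j(N)\to S_{j+1}(M)$ therefore satisfies
\[
\partial T+T\partial=p-fs,\qquad \omega T\ \text{ is bounded}.
\]

Next let $K[v_0,\dots,v_j]\in S_{j+1}(X)$ be the straight simplex with vertices $x_0,v_0,\dots,v_j$. Then $\partial K+K\partial=s$ in positive degrees. Since $k\ge2$, Proposition~\ref{straight}(2) gives, for every $(k-1)$-simplex $\sigma$,
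\[
|\omega(fK\sigma)|=\Bigl|\int_{K\sigma}f^*\omega\Bigr|\le\pi\sup|f^*\omega| .
\]
Thus $D=T+fK$ satisfies the hypotheses of Proposition~\ref{round}. By Proposition~\ref{quotient} we obtain $p=p'q$, with $q:N\to Q$ uniformly continuous and $(p')^*[a]=0$.

The map $q\phi$ is a Higson map to a compact polyhedron, so it extends to $\bar g:hX\to Q$. By \eqref{close} and the density of $X$, we have $|p'\bar g-\bar f|\le2\epsilon$ on $hX$. Hence these two maps are linearly homotopic in $M$, and
\[
\bar f^*[a]=\bar g^*(p')^*[a]=0.\qedhere
\]
\end{proof}

The first equality is \cite[Theorem 5.1]{DG}. Since $\overline{\H^n}$ is connected, the second gives the following statement, which contains \cite[Theorem 6.8]{DG} and answers \cite[Question 6.9]{DG}.

\begin{cor}
The reduced \v Cech cohomology of $\overline{\H^n}$ vanishes in all even degrees and in all odd degrees greater than one.
\end{cor}

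Our proof uses the smooth geometry of $\H^n$, and it does not settle the analogous problem for groups.

\begin{question}
Let $P$ be a contractible Rips complex of a hyperbolic group. Does $\check H^k(\overline P)$ vanish for every $k>1$?
\end{question}

\end{document}
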